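\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\operatorname{\mathbb{E}}}
\newcommand\cA{\mathcal{A}}
\newcommand\id{\mathbf{1}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\dens{\operatorname{dens}}
\newcommand\tw{\operatorname{tw}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{The density of the uncovered set: \\ how slowly can the weight grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba proved that arithmetic progressions with large distinct moduli $d_1,\dots,d_k$ leave uncovered a set whose density is bounded below in terms of $\sum_i \mu(d_i)/d_i$, where $\mu$ is multiplicative and $\mu(p^j)=1+(\log p)^{3+\eps}/p$. Answering a question of Filaseta, Ford, Konyagin, Pomerance and Yu, they also showed that the weight $\mu(d)$ cannot be dropped.

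We prove that it can nevertheless be replaced by $\log\log\cdots\log\mu(d)$, with any number of logarithms, and we determine exactly how far one can go: a non-decreasing function $\Phi(\mu(d))$ can serve as the weight if and only if
\[
 \limsup_{t\to\infty}\Big(\log^*\Phi(t)-\tfrac12\log^* t\Big)=\infty.
\]
We also give a sharp quantitative answer to the unweighted question. If the moduli are large and $\sum_i 1/d_i\le C$, for a fixed $C\ge2$, then the least possible uncovered density is the reciprocal of a tower of height $\frac12\log^*k+O(1)$. If $\sum_i 1/d_i\le1$ and the moduli are at least $M\ge5$, then it is $(4\sigma_M+o(1))/\log^*k$, where $\sigma_M>0$ is a packing constant that tends to $1$ with $M$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{system} we mean a finite collection $\cA=\{A_d:d\in D\}$ of arithmetic progressions $A_d=a_d+d\Z$ with distinct moduli. Its \emph{uncovered set} is $R=\Z\setminus\bigcup_{d\in D}A_d$, and we write $\dens(R)$ for the density of this periodic set. In 1950, Erd\H{o}s~\cite{E50} asked whether $R$ can be empty when all of the moduli are large. Erd\H{o}s and Graham~\cite{EG} later raised the problem of bounding $\dens(R)$ from below, and their conjecture on moduli in an interval $[n,Kn]$ was proved by Filaseta, Ford, Konyagin, Pomerance and Yu~\cite{FFKPY}. The authors of~\cite{FFKPY} asked whether, more generally, the condition $\sum_{d\in D}1/d\le C$ keeps $\dens(R)$ away from zero once the moduli are large in terms of~$C$.

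Hough~\cite{H} answered the question of Erd\H{o}s in the negative in 2015. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST} then showed that the question from~\cite{FFKPY} also has a negative answer, even when $C=1$, but that the answer becomes positive if the reciprocals are given suitable weights.

\begin{thmA}[{\cite[Theorem~1.1]{BBMST}}]
Given $\eps>0$, let $\mu$ be multiplicative with $\mu(p^j)=1+(\log p)^{3+\eps}/p$ for $j\ge1$. If $M$ is large enough in terms of $\eps$, then every system with moduli at least $M$ satisfies
\[
 \dens(R)\ge\frac12\exp\bigg(-4\sum_{d\in D}\frac{\mu(d)}{d}\bigg).
\]
\end{thmA}

It is also shown in~\cite{BBMST} that no lower bound in terms of the weighted sum holds if $\mu(p^j)=1+\lambda/p$, and the problem is posed there of deciding which weights admit such a bound. Recently Chen~\cite{Chen} proved Theorem~A with $(\log p)^3(\log\log p)^{1+\eps}$ in place of $(\log p)^{3+\eps}$, for large $p$.

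These results concern the values of the weight at the primes. We shall show that its growth as a function of $d$ can be reduced drastically. Throughout the paper, $\mu$ is a fixed multiplicative function such that $\mu(p^j)=\mu(p)\ge1$ for $j\ge1$, the values $\mu(p)$ are bounded, and
\begin{equation}\label{eq:mu}
 \mu(p)\ge1+\frac{(\log p)^3(\log\log p)^{1+\eps}}{p}
\end{equation}
for some $\eps>0$ and all large primes $p$. This includes the weights of~\cite{BBMST} and~\cite{Chen}, and also $2^{\omega(d)}$, where $\omega(d)$ is the number of distinct prime factors of~$d$. We write $M_0$ for the absolute constant given by Theorem~A with $\eps=1$, and may assume that $M_0\ge5$.

Define the tower function by $\tw(0)=1$ and $\tw(n+1)=e^{\tw(n)}$, and let $\log^*x$ be the least $n\ge0$ with $x\le\tw(n)$. We write $\log_r$ for the $r$-fold iterate of $x\mapsto\max\{1,\log x\}$. Our main theorem is as follows.

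\begin{theorem}\label{thm:main}
There is an integer $K=K(\mu)$ such that the following holds for every integer $r\ge1$ and every $C\ge1$. If a system has moduli at least $M_0$, and
\[
 \sum_{d\in D}\frac{\log_r\mu(d)}{d}\le C,
\]
then its uncovered set has density at least $1/\tw(\log^*C+r+K)$.
\end{theorem}

Observe that $M_0$ depends on neither $r$ nor $C$, and that a modulus has weight exactly $1$ unless $\mu(d)>\tw(r)$. The bound is much smaller than the one in Theorem~A, but this is unavoidable: we show in Section~\ref{sec:construc} that for every $r$, and all large $C$, it is best possible apart from the value of~$K$.

One can do better still than any fixed number of logarithms. The next theorem locates the limit exactly.

\begin{theorem}\label{thm:char}
Let $\Phi\colon[1,\infty)\to[1,\infty)$ be non-decreasing, and let $M\ge M_0$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
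\item For every $C$ there exists $\delta>0$ such that $\dens(R)\ge\delta$ for every system with moduli at least $M$ and $\sum_{d\in D}\Phi(\mu(d))/d\le C$.
\item The same statement holds with $\Phi(d)$ in place of $\Phi(\mu(d))$.
\item $\displaystyle\limsup_{t\to\infty}\Big(\log^*\Phi(t)-\tfrac12\log^*t\Big)=\infty$.
\end{enumerate}
\end{theorem}

Thus the threshold for $\Phi(t)$ is a tower of height $\frac12\log^*t$. For instance, $\Phi(t)=1+\log^*t$ tends to infinity too slowly. Theorem~\ref{thm:char} settles the problem of the weights for monotone functions of $\mu(d)$, of $\omega(d)$, or of $d$. It does not settle the problem as posed in~\cite{BBMST}, for multiplicative weights, and we have not tried to weaken~\eqref{eq:mu}.

If $M$ may depend on $C$, as in the question from~\cite{FFKPY}, then the answer is different. Every unbounded $\Phi$ will do, and the moduli behave at worst as though they were coprime.

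\begin{theorem}\label{thm:unbounded}
Let $\Phi\colon[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded, and let $C,\gamma>0$. If $M$ is sufficiently large, then every system with moduli at least $M$ and $\sum_{d\in D}\Phi(\mu(d))/d\le C$ satisfies
\[
 \dens(R)\ge(1-\gamma)\prod_{d\in D}\bigg(1-\frac1d\bigg).
\]
\end{theorem}

For any set of moduli, a greedy choice of residues gives $\dens(R)\le\prod_{d\in D}(1-1/d)$, see~\cite{FFKPY}, so this bound is asymptotically sharp. On the way to it we note (Proposition~\ref{prop:constants}) that the constants $1/2$ and $4$ in Theorem~A can both be brought arbitrarily close to~$1$.

Our method also shows precisely how badly the unweighted statement fails. Let $\delta_M(C,k)$ be the infimum of $\dens(R)$ over systems of at most $k$ progressions with moduli at least $M$ and $\sum_{d\in D}1/d\le C$. The construction in~\cite{BBMST} shows that $\delta_M(C,k)\to0$ as $k\to\infty$ whenever $C\ge1$. We determine the rate.

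\begin{theorem}\label{thm:tower}
Fix $M\ge M_0$. Uniformly for $2\le C\le k$, we have
\[
 \log^*\frac{1}{\delta_M(C,k)}=\frac{\log^*k+\log^*C}{2}+O(1).
\]
\end{theorem}

For reciprocal sums close to $1$ there is even an asymptotic formula. Let $S_M(\delta,k)$ be the infimum of $\sum_{d\in D}1/d$ over systems of at most $k$ progressions with moduli at least $M$ and $\dens(R)\le\delta$. Let $\sigma_M$ be the infimum of $\dens(R)$ over systems of \emph{pairwise disjoint} progressions with moduli at least~$M$. We shall see that $\sigma_M>0$ if and only if $M\ge5$, and that $\sigma_M\to1$ as $M\to\infty$.

\begin{theorem}\label{thm:near1}
Fix $M\ge5$, and set $\Delta=\log^*k-2\log^*(1/\delta)$. Then
\[
 S_M(\delta,k)=1-\delta+\frac{4\big(\sqrt{\sigma_M}-\sqrt\delta\,\big)^2+o(1)}{\Delta}
\]
as $\Delta\to\infty$, uniformly for $0<\delta\le\sigma_M$.
\end{theorem}

Taking $\delta=\lambda/\log^*k$, with $\lambda$ fixed, gives $S_M(\delta,k)=1+(4\sigma_M-\lambda+o(1))/\log^*k$, and hence the following.

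\begin{corollary}
For each $M\ge5$, we have $\delta_M(1,k)=(4\sigma_M+o(1))/\log^*k$ as $k\to\infty$.
\end{corollary}

The proofs draw on two earlier arguments. Our sieve is a variant of the distortion method of~\cite{BBMST}, which grew out of~\cite{H}. The idea of running a sieve in stages, losing one exponential in the density at each stage, comes from~\cite[Lemma~3.4 and the proof of Theorem~A]{FFKPY}. There the primes grow by one exponential per stage, which (for $M$ large in terms of $C$) leads to a tower of height $\log^*k+O(1)$. The main new point is that a stage can span \emph{two} exponentials, with an inequality that is essentially lossless and is matched by a construction.

The paper is arranged as follows. We set up the sieve in Section~\ref{sec:sieve}, and iterate it in Section~\ref{sec:general} to obtain a general lower bound. In Section~\ref{sec:proof} we deduce Theorems~\ref{thm:main} and~\ref{thm:unbounded} and the positive part of Theorem~\ref{thm:char}. Section~\ref{sec:near1} contains the lower bound in Theorem~\ref{thm:near1}. The constructions in Section~\ref{sec:construc} complete the proofs of Theorems~\ref{thm:char}, \ref{thm:tower} and~\ref{thm:near1}.

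\section{The Sieve}\label{sec:sieve}

Fix a system $\cA=\{A_d:d\in D\}$; in this section its moduli need not be large. An integer is \emph{$y$-smooth} if it has no prime factor greater than~$y$. Let $R(y)$ be the set left uncovered by the progressions of $\cA$ with $y$-smooth moduli, and let $\rho(y)=\dens(R(y))$. The letters $p$ and $q$ always denote primes.

\subsection{A sketch of the method}

Suppose that the uncovered set has density $u$ and period~$Q$. A progression whose modulus is a multiple of $Q$ can be placed wholly inside this set. By adding such progressions greedily, one can reduce the density to $v$ while increasing the reciprocal sum by only about $u\log(u/v)$. At bounded cost, therefore, $1/u$ can be replaced by roughly $e^{1/u}$. However, since the moduli must be distinct, this uses multipliers up to about $e^Q$, and the period rises to about $e^{e^Q}$. Each round thus gains one exponential in the density and spends two in the size of the moduli. This is the source of the factor $\frac12$ in our theorems.

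To show that nothing better is possible, we group the primes into ranges that grow doubly exponentially, and prove that the moduli whose largest prime factor lies in one range can achieve no more than a single greedy round. The distortion method gives such a statement with a weight attached to each modulus. If we distort only at the primes of the current range, then this weight is close to $1$ unless the modulus has a huge number of prime factors, and such moduli have negligible reciprocal sum.

\subsection{The functions $f_i$}

Let $y\ge4$, choose a number $0<\theta_p\le p^{-1/2}$ for each prime $p>y$, and set
\[
 \nu(d)=\prod_{p\mid d,\;p>y}\frac1{1-\theta_p}.
\]
Write $D^{>y}$ for the set of moduli in $D$ that are not $y$-smooth. Our aim is the following inequality.

\begin{prop}\label{prop:sieve}
For each integer $\ell\ge2$ there is a constant $K_\ell$, depending only on $\ell$, such that for all $s\ge0$,
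\[
 \sum_{d\in D^{>y}}\frac{\nu(d)}d+e^s\dens(R)\ge(1+s)\bigg(\rho(y)-K_\ell\sum_{p>y}\frac{(\log p)^{2^\ell-1}}{p^\ell\,\theta_p^{\ell-1}}\bigg).
\]
\end{prop}

Write $Q=\lcm(D)=Q_0p_1^{e_1}\cdots p_n^{e_n}$, where $Q_0$ is $y$-smooth and $y<p_1<\dots<p_n$, and put $Q_i=Q_0p_1^{e_1}\cdots p_i^{e_i}$. Let $N_i$ be the set of $d\in D$ whose largest prime factor is $p_i$, and let $B_i=\bigcup_{d\in N_i}A_d$. All expectations are with respect to the uniform measure on $\Z/Q\Z$.

Let $\alpha_i(x)$ be the proportion of the class $x+Q_{i-1}\Z$ that lies in $B_i$, and let $\beta_i=\min\{\alpha_i,\theta_{p_i}\}$. Define
\[
 f_0=\id_{R(y)}\qquad\text{and}\qquad f_i=f_{i-1}\cdot\frac{1-\id_{B_i}}{1-\beta_i}\quad(1\le i\le n).
\]
These functions play the role of the distorted measures of~\cite{BBMST}, except that we start from $R(y)$ and discard the mass that would remain on~$B_i$. Note that $f_i$ has period $Q_i$, and that $f_n$ vanishes outside~$R$. The average of $f_i$ over a class modulo $Q_{i-1}$ is $f_{i-1}(1-\alpha_i)/(1-\beta_i)\le f_{i-1}$, and so
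\begin{equation}\label{eq:super}
 \E[f_i\,g]\le\E[f_{i-1}\,g]\qquad\text{for every $g\ge0$ with period $Q_{i-1}$.}
\end{equation}
The next three lemmas are adapted from~\cite[Section~3]{BBMST}.

\begin{lemma}\label{lem:AP}
If $d\mid Q_i$ and $b\in\Z$, then $\E[f_i\id_{b+d\Z}]\le\nu(d)/d$. If moreover $i\ge1$ and $p_i\mid d$, then $\E[f_{i-1}\id_{b+d\Z}]\le(1-\theta_{p_i})\nu(d)/d$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear since $f_0\le1$. Write $d=mp_i^j$ with $m\mid Q_{i-1}$. If $j=0$, apply~\eqref{eq:super}. If $j\ge1$, then the Chinese Remainder Theorem gives
\[
 \E[f_{i-1}\id_{b+d\Z}]=p_i^{-j}\,\E[f_{i-1}\id_{b+m\Z}]\le\frac{\nu(m)}{d}=(1-\theta_{p_i})\frac{\nu(d)}d,
\]
and it remains to note that $f_i\le f_{i-1}/(1-\theta_{p_i})$.
\end{proof}

We next check that little mass is discarded.

\begin{lemma}\label{lem:mass}
For $1\le i\le n$ and $\ell\ge2$, writing $p=p_i$, we have
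\[
 \E[f_{i-1}]-\E[f_i]\le K_\ell\,\frac{(\log p)^{2^\ell-1}}{p^\ell\,\theta_p^{\ell-1}}.
\]
\end{lemma}

\begin{proof}
Since $\beta_i\le1/2$ and $\alpha_i-\beta_i\le\alpha_i^\ell/\theta_p^{\ell-1}$, the left-hand side equals
\[
 \E\bigg[f_{i-1}\,\frac{\alpha_i-\beta_i}{1-\beta_i}\bigg]\le2\,\theta_p^{1-\ell}\,\E\big[f_{i-1}\alpha_i^\ell\big].
\]
Write each $d\in N_i$ as $mp^j$ with $m\mid Q_{i-1}$ and $j\ge1$. By the union bound,
\[
 \alpha_i\le\sum_{d=mp^j\in N_i}p^{-j}\,\id_{a_d+m\Z}.
\]
Each pair $(m,j)$ occurs at most once here, as the moduli are distinct. An intersection of classes modulo $m_1,\dots,m_\ell$ is either empty or a class modulo their least common multiple. Expanding the $\ell$th power and using Lemma~\ref{lem:AP}, we therefore get
\begin{align*}
 \E\big[f_{i-1}\alpha_i^\ell\big]
 &\le\frac1{(p-1)^\ell}\sum_{m_1,\dots,m_\ell\mid Q_{i-1}}\frac{\nu(\lcm(m_1,\dots,m_\ell))}{\lcm(m_1,\dots,m_\ell)}\\
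 &\le\frac1{(p-1)^\ell}\prod_{q<p}\bigg(1+\nu(q)\sum_{t\ge1}\frac{(t+1)^\ell-t^\ell}{q^t}\bigg).
\end{align*}
The factor at $q$ is $1+(2^\ell-1)/q+O_\ell(q^{-3/2})$, so by Mertens' theorem the product is $O_\ell\big((\log p)^{2^\ell-1}\big)$.
\end{proof}

The last ingredient is an entropy bound, in which $0\log0=0$.

\begin{lemma}\label{lem:entropy}
$\displaystyle\E[f_n\log f_n]\le\sum_{d\in D^{>y}}\nu(d)/d$.
\end{lemma}

\begin{proof}
Wherever $f_n>0$, we have
\[
 \log f_n=\sum_{i=1}^n\log\frac1{1-\beta_i}\le\sum_{i=1}^n\frac{\beta_i}{1-\beta_i}\le\sum_{i=1}^n\frac{\alpha_i}{1-\theta_{p_i}}.
\]
As $\alpha_i$ has period $Q_{i-1}$, repeated use of~\eqref{eq:super}, followed by Lemma~\ref{lem:AP}, gives
\[
 \E[f_n\alpha_i]\le\E[f_{i-1}\alpha_i]=\E[f_{i-1}\id_{B_i}]\le(1-\theta_{p_i})\sum_{d\in N_i}\frac{\nu(d)}d.
\]
The sets $N_i$ partition $D^{>y}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
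The maximum of $(1+s)t-t\log t$ over $t>0$ is $e^s$. Since $f_n$ vanishes outside $R$, it follows that $f_n\log f_n+e^s\id_R\ge(1+s)f_n$ everywhere. Now take expectations, and apply Lemmas~\ref{lem:mass} and~\ref{lem:entropy}, noting that $\E[f_0]=\rho(y)$.
\end{proof}

\subsection{Two choices of the parameters}

For the rest of the paper, set
\[
 y_j=\tw(2j)^8,\qquad\eta_j=\frac1{\tw(2j)}=y_j^{-1/8}\qquad\text{and}\qquad\rho_j=\rho(y_j),
\]
and let $c_j$ be the sum of $1/d$ over those $d\in D$ that are $y_{j+1}$-smooth but not $y_j$-smooth. The following inequality, which contains no weight, is the key to all of our lower bounds.

\begin{lemma}\label{lem:stage}
There is an absolute constant $j_0$ such that for all $j\ge j_0$ and $s\ge0$,
\[
 (1+\eta_j)\,c_j+e^s\rho_{j+1}\ge(1+s)\big(\rho_j-y_j^{-2}\big).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:sieve} to the progressions with $y_{j+1}$-smooth moduli, taking $y=y_j$, $\theta_p=p^{-2/3}$ and $\ell=8$. If $j$ is large, the error term is
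\[
 K_8\sum_{p>y}(\log p)^{255}p^{-10/3}\le y^{-2}/2.
\]
If $\omega(d)\le y^{1/3}$, then $\nu(d)\le\exp(2y^{-1/3})\le1+\eta_j$. Every other $d$ satisfies $\nu(d)\le2^{\omega(d)}\le2^{-y^{1/3}}4^{\omega(d)}$, so the total contribution of these moduli to $\sum\nu(d)/d$ is at most
\[
 2^{-y^{1/3}}\prod_{p\le y_{j+1}}\bigg(1+\frac4{p-1}\bigg)=O\Big(2^{-y^{1/3}}(\log y_{j+1})^4\Big).
\]
Since $\log y_{j+1}=8\exp(y^{1/8})$, this is also at most $y^{-2}/2$ for large~$j$.
\end{proof}

The second choice deals with all of the primes above $y$ at once.

\begin{lemma}\label{lem:last}
Let $y$ be sufficiently large in terms of $\mu$, and set $\kappa=(\log\log y)^{-\eps/3}$. Then for all $s\ge0$,
\[
 \sum_{d\in D}\frac{\mu(d)^\kappa}d+e^s\dens(R)\ge(1+s)\big(\rho(y)-\kappa\big).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:sieve} with $\ell=2$ and $\theta_p=(\log p)^3(\log\log p)^{1+\eps/2}/p$. By Mertens' theorem and partial summation, the error term is
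\[
 K_2\sum_{p>y}\frac1{p(\log\log p)^{1+\eps/2}}=O_\eps\big((\log\log y)^{-\eps/2}\big),
\]
which is at most $\kappa$. Moreover, by~\eqref{eq:mu}, every $p>y$ satisfies
\[
 \log\nu(p)\le2\theta_p\le4(\log\log y)^{-\eps/2}\log\mu(p)\le\kappa\log\mu(p),
\]
and hence $\nu(d)\le\mu(d)^\kappa$ for all~$d$.
\end{proof}

\section{A general theorem}\label{sec:general}

In this section we iterate Lemma~\ref{lem:stage} to prove the following bound.

\begin{theorem}\label{thm:general}
There is a positive integer $K_0=K_0(\mu)$ with the following property. Let $1\le C\le T$, and let $\cA$ be a system with moduli at least $M_0$ and $\sum_{d\in D}1/d\le C$. Suppose that either $|D|\le T$, or $\mu(d)\le T$ for every $d\in D$. Then
\[
 \dens(R)\ge\frac{2C}{\tw(n)}\qquad\text{for every integer}\qquad n\ge\frac{\log^*C+\log^*T}2+K_0.
\]
\end{theorem}

We begin with a calculation showing that each stage costs at most one exponential.

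\begin{lemma}\label{lem:step}
Let $C\ge1$ and $0<u\le1$. If $2C+e^sv\ge(1+s)u/2$ for all $s\ge0$, then $v>0$ and $10C/v\le\exp(10C/u)$.
\end{lemma}

\begin{proof}
Taking $s=4C/u$ gives $v\ge(u/2)e^{-4C/u}$. With $t=10C/u\ge10$, this says that $10C/v\le2te^{2t/5}\le e^t$.
\end{proof}

The error terms in Lemma~\ref{lem:stage} shrink by two exponentials at each stage. Therefore, once the density is well above the error term, it stays there.

\begin{lemma}\label{lem:iterate}
Let $\cA$ be any system with $\sum_{d\in D}1/d\le C$, where $C\ge1$. If $a\ge j_0$, and $\rho_a\ge10C/\tw(h)$ for some integer $0\le h\le2a$, then for every $j\ge a$,
\[
 \rho_j\ge\frac{10C}{\tw(h+j-a)}\ge10\eta_j.
\]
\end{lemma}

\begin{proof}
The second inequality holds because $h+j-a\le2j$. If the first holds for $j$, then $y_j^{-2}\le\rho_j/2$, so Lemma~\ref{lem:stage} gives $2C+e^s\rho_{j+1}\ge(1+s)\rho_j/2$ for all $s\ge0$. By Lemma~\ref{lem:step}, it then holds for $j+1$.
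\end{proof}

To start the iteration we use Theorem~A.

\begin{lemma}\label{lem:start}
There is an absolute constant $j_1>j_0$ such that the following holds. If $a\ge j_1$, the moduli of $\cA$ are at least $M_0$, and $\sum_{d\in D}1/d\le C\le\tw(2a-2)$, then $\rho_a\ge10C/\tw(2a)$.
\end{lemma}

\begin{proof}
Let $\mu_0$ be the weight in Theorem~A with $\eps=1$, and let $D'$ be the set of $y_a$-smooth elements of~$D$. By the Cauchy--Schwarz inequality and Mertens' theorem,
\[
 \bigg(\sum_{d\in D'}\frac{\mu_0(d)}d\bigg)^2\le C\prod_{p\le y_a}\bigg(1+\frac{\mu_0(p)^2}{p-1}\bigg)=O(C\log y_a).
\]
Put $t=\tw(2a-1)$, so that $\log y_a=8t$ and $C\le\log t$. Theorem~A now gives $\rho_a\ge\exp\big(-O(\sqrt{t\log t})\big)$. For large $a$, this exceeds $10Ce^{-t}=10C/\tw(2a)$.
\end{proof}

Finally, a modulus that is not $y_b$-smooth exceeds $y_b$, and so every system satisfies
\begin{equation}\label{eq:few}
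 \dens(R)\ge\rho_b-|D|/y_b\ge\rho_b-\eta_b\qquad\text{whenever } |D|\le\tw(2b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $j_2\ge j_1+3$ be an integer that is large in terms of $\mu$, and set
\[
 a=\big\lceil\tfrac12\log^*C\big\rceil+j_1,\qquad b=\big\lceil\tfrac12\log^*T\big\rceil+j_2\qquad\text{and}\qquad t=\tw(2b-3).
\]
Then $b\ge a+3$ and $t\ge T$. By Lemma~\ref{lem:start}, and Lemma~\ref{lem:iterate} with $h=2a$,
\[
 \rho_b\ge\frac{10C}{\tw(a+b)}\ge\frac{10}t.
\]
If $|D|\le T$, then~\eqref{eq:few} gives $\dens(R)\ge\rho_b/2\ge5C/\tw(a+b)$.

Suppose instead that $\mu(d)\le T$ for all $d\in D$, and apply Lemma~\ref{lem:last} with $y=y_b$. Since $\log\log y_b\ge e^t$, we have $\kappa\le e^{-\eps t/3}\le1/t$. Hence $\kappa\le\rho_b/2$ and $\mu(d)^\kappa\le t^{1/t}\le2$, and so
\[
 2C+e^s\dens(R)\ge(1+s)\rho_b/2
\]
for all $s\ge0$. By Lemma~\ref{lem:step}, $\dens(R)\ge10C/\tw(a+b+1)$. In both cases the theorem follows with $K_0=j_1+j_2+2$.
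\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

To deduce our results on weights, we apply Theorem~\ref{thm:general} to the moduli with $\mu(d)\le T$, and the union bound to the rest.

\begin{lemma}\label{lem:truncate}
Let $\Phi\colon[1,\infty)\to[1,\infty)$ be non-decreasing, and let $1\le C\le T$. Suppose that an integer $n$ satisfies
\[
 n\ge\frac{\log^*C+\log^*T}2+K_0\qquad\text{and}\qquad\Phi(T)\ge\tw(n).
\]
Then every system with moduli at least $M_0$ and $\sum_{d\in D}\Phi(\mu(d))/d\le C$ has $\dens(R)\ge1/\tw(n)$.
\end{lemma}

\begin{proof}
Since $\Phi\ge1$, we have $\sum_{d\in D}1/d\le C$. By Theorem~\ref{thm:general}, the progressions with $\mu(d)\le T$ miss a set of density at least $2C/\tw(n)$. The remaining moduli have reciprocal sum at most $C/\Phi(T)\le C/\tw(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Phi=\log_r$, $n=\log^*C+r+2K_0$ and $T=\tw(n+r)$. Both conditions in Lemma~\ref{lem:truncate} hold with equality, so the theorem follows with $K=2K_0$.
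\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, \textup{(c)} $\Rightarrow$ \textup{(a)} $\Rightarrow$ \textup{(b)}]
Assume (c), and let $C\ge1$. Choose $T\ge C$ with
\[
 \log^*\Phi(T)-\tfrac12\log^*T\ge\tfrac12\log^*C+K_0+1.
\]
Then Lemma~\ref{lem:truncate} applies with $n=\log^*\Phi(T)-1$, which proves (a).

Next, as the values $\mu(p)$ are bounded, we have $\mu(d)=e^{O(\omega(d))}=d^{o(1)}$. Thus $\mu(d)\le d$ for all but finitely many~$d$, and so $\sum_{d\in D}\Phi(\mu(d))/d\le\sum_{d\in D}\Phi(d)/d+O_{\mu,\Phi}(1)$. Hence (a) implies (b).
\end{proof}

Theorem~\ref{thm:unbounded} needs no iteration. It rests on the following form of Theorem~A, whose proof is that of~\cite{BBMST} with more care taken over the constants.

\begin{prop}\label{prop:constants}
For every $0<\xi<1$ there exists $M=M(\xi,\mu)$ such that every system with moduli at least $M$ satisfies
\[
 \dens(R)\ge(1-\xi)\exp\bigg(-(1+\xi)\sum_{d\in D}\frac{\mu(d)^\xi}d\bigg).
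\]
\end{prop}

\begin{proof}
Choose $y$ so that Lemma~\ref{lem:last} applies with $\kappa\le\xi/4$. The reciprocals of the $y$-smooth integers have a finite sum, so $\rho(y)\ge1-\xi/4$ if $M$ is large. Put $u=1-\xi/2$ and $c=\sum_{d\in D}\mu(d)^\xi/d$. Lemma~\ref{lem:last} with $s=c/u$ gives $\dens(R)\ge ue^{-c/u}$, and $1/u\le1+\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
We may assume that $\gamma<1$. Choose $T$ with $C/\Phi(T)\le\gamma e^{-C}/2$, and then $\xi>0$ so small that
\[
 (1-\xi)\exp\big(C-(1+\xi)T^\xi C\big)\ge1-\gamma/2.
\]
Let $S=\sum_{d\in D}1/d\le C$. Applying Proposition~\ref{prop:constants} to the moduli with $\mu(d)\le T$, and the union bound to the others, we obtain
\[
 \dens(R)\ge(1-\gamma/2)e^{-S}-\gamma e^{-C}/2\ge(1-\gamma)e^{-S}\ge(1-\gamma)\prod_{d\in D}(1-1/d).\qedhere
\]
\end{proof}

\section{Reciprocal sums close to 1}\label{sec:near1}

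In this section we prove the lower bound in Theorem~\ref{thm:near1}. Let us first justify what was said about $\sigma_M$ in the Introduction.

It is easy to see that $\sigma_M=0$ for $M\le4$. Indeed, disjoint progressions with moduli $4,8,16,\dots$ almost fill the odd integers. Split the even integers into three classes modulo $m=6$, take the first class whole, almost fill the second using the moduli $2m,4m,8m,\dots$, and repeat inside the third with $3m$ in place of~$m$.

For $M\ge5$ we use an argument of Lewis~\cite{L}, following Filaseta and Kalogirou~\cite{FK}, who combined it with the distortion method to show that systems with $R=\emptyset$ and moduli at least $5$ have reciprocal sum bounded away from~$1$. It relies on a theorem of Rogers (see~\cite[pp.~242--244]{HR}): for any finite set $E$ of moduli and any residues $b_m$, the density of $\bigcup_{m\in E}(b_m+m\Z)$ is at least that of $\bigcup_{m\in E}m\Z$.

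\begin{lemma}\label{lem:sigma}
We have $\sigma_M>0$ for $M\ge5$, and $\sigma_M\to1$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Consider a system of disjoint progressions with moduli at least~$5$. The $3$-smooth integers that are at least $5$ have reciprocal sum $11/12$, so $\rho(3)\ge1/12$.

Let $p\ge5$. Write the moduli with largest prime factor $p$ as $d=mp^j$ with $p\nmid m$, and let $E$ be the set of values of $m$ that occur. By disjointness and the Chinese Remainder Theorem, each class $a_d+m\Z$ lies in $R(p-1)$. Applying Rogers' theorem, and counting the integers whose largest $(p-1)$-smooth divisor lies in $E$, we find that
\[
 \rho(p-1)\ge\prod_{q<p}\bigg(1-\frac1q\bigg)\sum_{m\in E}\frac1m.
\]
On the other hand, $\rho(p-1)-\rho(p)\le\frac1{p-1}\sum_{m\in E}1/m$. Hence
\[
 \rho(p)\ge(1-\lambda_p)\rho(p-1),\qquad\text{where}\qquad\lambda_p=\frac1{p-1}\prod_{q<p}\frac q{q-1}.
\]
The numbers $\lambda_p$ decrease from $\lambda_5=3/4$, and $\lambda_p\sim(1.781\ldots)(\log p)/p$ by Mertens' theorem. Thus $\rho(y)\ge y^{-9/5}$ once $y$ exceeds an absolute constant.

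For large $j$ we therefore have $y_j^{-2}\le\eta_j\rho_j$. Also $c_j=\rho_j-\rho_{j+1}$, by disjointness. Lemma~\ref{lem:stage} with $s=\sqrt{\eta_j}$ now gives
\[
 s\rho_{j+1}\ge(e^s-1-s^2)\rho_{j+1}\ge(s-2s^2-s^3)\rho_j,
\]
and it follows that $\dens(R)\ge\rho_a\prod_{j\ge a}(1-3\sqrt{\eta_j})$ for every $a$ larger than an absolute constant. This proves that $\sigma_5>0$. The second assertion follows too, since the product tends to $1$ as $a\to\infty$, while for fixed $a$ we have $\rho_a\to1$ uniformly as $M\to\infty$.
\end{proof}

Define the \emph{overlap} of a system to be
\[
 W=\sum_{d\in D}\frac1d-\big(1-\dens(R)\big)\ge0.
\]
We shall bound it using the following identity, obtained by expanding the logarithm: if $0<v\le u$ and $x=1-\sqrt{v/u}$, then
\begin{equation}\label{eq:identity}
 u\log\frac uv-(u-v)=2\big(\sqrt u-\sqrt v\big)^2\bigg(1+\frac x3+\frac{x^2}4+\cdots\bigg).
\end{equation}

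\begin{lemma}\label{lem:overlap}
If $\sum_{d\in D}1/d\le2$ and $j_0\le a\le m$, then
\[
 \sqrt{\rho_a}-\sqrt{\rho_m}\le\sqrt{mW/2}+3\sum_{j\ge a}\sqrt{\eta_j}.
\]
\end{lemma}

\begin{proof}
Let $w_j=c_j-(\rho_j-\rho_{j+1})$. By the union bound, $w_j\ge0$ and $\sum_{j\ge a}w_j\le W$. We claim that for $j\ge a$,
\begin{equation}\label{eq:sqrt}
 \sqrt{\rho_j}-\sqrt{\rho_{j+1}}\le\sqrt{w_j/2}+3\sqrt{\eta_j}.
\end{equation}
Put $u=\rho_j-\eta_j$ and $v=\rho_{j+1}$. The claim is clear if $u\le v$, so suppose that $u>v$. As $c_j\le2$, Lemma~\ref{lem:stage} gives $c_j+2\eta_j+e^sv\ge(1+s)u$ for all $s\ge0$. In particular $v>0$, and taking $s=\log(u/v)$ yields $c_j+2\eta_j\ge u\log(u/v)$. By~\eqref{eq:identity},
\[
 w_j+3\eta_j\ge u\log(u/v)-(u-v)\ge2\big(\sqrt u-\sqrt v\big)^2.
\]
Since $\sqrt{\rho_j}\le\sqrt u+\sqrt{\eta_j}$, this proves~\eqref{eq:sqrt}. To finish, sum over $a\le j<m$ and apply the Cauchy--Schwarz inequality.
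\end{proof}

A system of $k$ progressions has about $\frac12\log^*k$ stages at its disposal. The last $\log^*(1/\delta)$ of them are needed to take the density from a small constant down to $\delta$, so almost all of the covering must be done in the first $\Delta/2$ stages. We now make this precise.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:near1}]
Fix $0<\xi<1$. Choose $a\ge j_0$ with $3\sum_{j\ge a}\sqrt{\eta_j}\le\xi$, and then $L\ge1$ such that the $y_a$-smooth integers greater than $L$ have reciprocal sum at most~$\xi^2$. Let $\Delta$ be large in terms of $\xi$, and consider a system of at most $k$ progressions with moduli at least $M$ and $\dens(R)\le\delta$.

Since $\sum_{d\in D}1/d\ge1-\delta+W$, it suffices to bound $W$ from below, and we may assume that $W\le4/\Delta<1/L^2$. In particular $\sum_{d\in D}1/d\le2$. As observed in~\cite{FK}, two intersecting progressions with moduli at most $L$ would force $W\ge1/L^2$. These progressions are therefore disjoint, and so
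\[
 \rho_a\ge\sigma_M-\xi^2.
\]
Next, set
\[
 b=\big\lceil\tfrac12\log^*k\big\rceil,\qquad H=\log^*(1/\delta),\qquad h=\log^*(20/\xi^2),\qquad m=\min\{b,\,b-H+h+1\},
\]
and note that $\Delta/2\le m\le\Delta/2+h+2$. We claim that $\rho_m\le\delta+\xi^2$. If $m=b$, this follows from~\eqref{eq:few}. If $m<b$ and $\rho_m>\xi^2\ge20/\tw(h)$, then we may apply Lemma~\ref{lem:iterate}, starting at $m$ and with $C=2$. Together with~\eqref{eq:few}, it gives
\[
 \dens(R)\ge\frac{\rho_b}2\ge\frac{10}{\tw(h+b-m)}=\frac{10}{\tw(H-1)}>\delta,
\]
a contradiction. This proves the claim.

Lemma~\ref{lem:overlap} now shows that $\sqrt{mW/2}\ge\sqrt{\sigma_M}-\sqrt\delta-3\xi$, and hence
\[
 W\ge\frac{4\big(\sqrt{\sigma_M}-\sqrt\delta\,\big)^2-O(\xi)}{\Delta}.
\]
As $\xi$ was arbitrary, the lower bound follows.
\end{proof}

\section{Constructions}\label{sec:construc}

All of our constructions come from the greedy rounds described in Section~\ref{sec:sieve}. They are modelled on the proof of~\cite[Theorem~10.1]{BBMST}, in which the new moduli are prime multiples of the current period. We use all integer multiples instead, which saves one exponential in each round.

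Given an integer $Q_0\ge10$, define $Q_{j+1}=\big(Q_j^{2Q_j}\big)!$ for $j\ge0$. For $Q\ge10$ we have $2\log\big((Q^{2Q})!\big)\le Q^{2Q+2}\le e^{Q^2}$, so $Q_{j+1}^2\le\exp\exp(Q_j^2)$. Thus
\begin{equation}\label{eq:Q}
 Q_{j+1}\ge e^{Q_j}\qquad\text{and}\qquad\log^*Q_j\le\log^*(Q_0^2)+2j.
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $1\ge u_0\ge u_1\ge\dots\ge u_N$, with $u_{j+1}\ge1/Q_j$ for $0\le j<N$. Any system whose moduli divide $Q_0$, and with $\dens(R)\le u_0$, can be extended to a system with $\dens(R)\le u_N$ by adding sets of moduli $D_0,\dots,D_{N-1}$ such that
\[
 D_j\subseteq(Q_j,Q_{j+1}]\qquad\text{and}\qquad\sum_{d\in D_j}\frac1d\le u_j\log\frac{u_j}{u_{j+1}}+\frac1{Q_j}.
\]
\end{lemma}

\begin{proof}
Suppose that the moduli used so far divide $Q=Q_j$, and that the uncovered set has density at most $u=u_j$. Put $v=u_{j+1}$, let $L\ge1$ be minimal such that
\[
 \sum_{m=2}^L\frac1m\ge uQ\log\frac uv,
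\]
and set $D_j=\{Qm:2\le m\le L\}$. The bound on the reciprocal sum follows from the minimality of~$L$. As the right-hand side above is at most $Q\log Q$, we have $L\le2Q^Q$. So every element of $D_j$ is at most $Q^{2Q}$, and hence divides~$Q_{j+1}$.

We choose the residues for $m=2,\dots,L$ in turn. At each step the uncovered set is contained in at most $uQm$ classes modulo $Qm$, and we pick one that contains at least a proportion $1/(uQm)$ of it. Afterwards the uncovered set has density at most
\[
 u\exp\bigg(-\sum_{m=2}^L\frac1{uQm}\bigg)\le v,
\]
and the lemma follows by induction.
\end{proof}

To match Lemma~\ref{lem:overlap}, we let $\sqrt{u_j}$ decrease linearly.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:near1}]
Fix $0<\xi<1/2$, and a system of disjoint progressions with moduli at least $M$ whose uncovered set has density $u_0\le\sigma_M+\xi$. Its reciprocal sum is $1-u_0$; let $P$ be the least common multiple of its moduli. For large $\Delta$, set
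\[
 n=\lfloor(1-\xi)\Delta/2\rfloor,\qquad Q_0=Pn^2\ge M\qquad\text{and}\qquad v=\max\{\delta,n^{-2}\}.
\]
Note that $v\le\sigma_M\le u_0$, by Lemma~\ref{lem:sigma}. Put $\tau=(\sqrt{u_0}-\sqrt v)/n\le\sqrt v$, and define $u_j$ for $0\le j\le n$ by $\sqrt{u_j}=\sqrt v+(n-j)\tau$. For $j<n$ we have $1-\sqrt{u_{j+1}/u_j}\le1/(n-j+1)$, so~\eqref{eq:identity} gives
\[
 \sum_{j=0}^{n-1}u_j\log\frac{u_j}{u_{j+1}}\le u_0-v+2\tau^2\big(n+O(\log n)\big).
\]

If $v=\delta$, set $N=n$. Otherwise, let $H=\log^*(1/\delta)$ and $N=n+H$, and put $u_{n+i}=z_i^{-8}$ for $0\le i\le H$, where $z_0=n^{1/4}$ and $z_{i+1}=e^{z_i}$. Then $u_N\le1/\tw(H)\le\delta$, and
\[
 \sum_{j=n}^{N-1}u_j\log\frac{u_j}{u_{j+1}}\le\sum_{i\ge0}8z_i^{-7}=O(n^{-7/4}).
\]
Lemma~\ref{lem:greedy} applies, since $Q_0\ge n^2$ and, by~\eqref{eq:Q}, $Q_{n+i}\ge z_{i+2}\ge z_{i+1}^8$. The resulting system has at most $Q_N$ progressions, and $Q_N<k$ because
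\[
 \log^*Q_N\le\log^*(Q_0^2)+2n+2\log^*(1/\delta)<\Delta+2\log^*(1/\delta)=\log^*k.
\]
Finally $\sum_j1/Q_j=O(n^{-2})$, so the reciprocal sum of the whole system is at most
\[
 1-v+2n\tau^2+o(1/n)\le1-\delta+\frac{4\big(\sqrt{\sigma_M}-\sqrt\delta\,\big)^2+O(\xi)}{\Delta},
\]
as required.
\end{proof}

For the remaining theorems we let the density fall by one exponential in every round.

\begin{lemma}\label{lem:fast}
Let $h$ be sufficiently large in terms of $M$, and write $t_j=\tw(h+j)$. For every $N\ge1$ there is a system with moduli at least $M$ and $\dens(R)\le1/t_N$, whose set of moduli $D_0\cup\dots\cup D_{N-1}$ satisfies $D_j\subseteq[t_0,t_{2j+5}]$ for each $j$, and
\begin{equation}\label{eq:fast}
 \sum_{d\in D_0}\frac1d\le3t_0\qquad\text{and}\qquad\sum_{j=1}^{N-1}\,\sum_{d\in D_j}\frac{t_{j-1}}d\le1.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:greedy} to the empty system, with $Q_0=\lceil t_2\rceil$, $u_0=1$, and $u_j=t_j^{-2}$ for $j\ge1$. By~\eqref{eq:Q} we have $Q_j\ge t_{j+2}\ge t_{j+1}^2$, as needed, and also $Q_{j+1}\le t_{2j+5}$, since $Q_0^2\le t_3$. The reciprocal sum of $D_j$ is at most $2u_jt_j+1/Q_j$. This is at most $3t_0$ if $j=0$, and at most $3/t_j$ if $j\ge1$. Finally, $\sum_{j\ge1}3t_{j-1}/t_j\le1$ when $h$ is large.
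\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, \textup{(b)} $\Rightarrow$ \textup{(c)}]
If (c) fails, then there is a constant $B$ such that $\log^*\Phi(t)\le\frac12\log^*t+B$ for all $t\ge1$. Apply Lemma~\ref{lem:fast} with a fixed large $h\ge2B+7$. For $d\in D_j$,
\[
 \log^*\Phi(d)\le\frac{h+2j+5}2+B\le h+j-1,
\]
that is, $\Phi(d)\le t_{j-1}$. By~\eqref{eq:fast}, $\sum_{d\in D}\Phi(d)/d\le3t_0^2+1$ for every $N$, whereas $\dens(R)\to0$ as $N\to\infty$. Thus (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
The upper bound on $\log^*(1/\delta_M(C,k))$ is Theorem~\ref{thm:general} with $T=k$ (and any fixed choice of $\mu$). For the lower bound, suppose first that $C$ is large in terms of~$M$. Apply Lemma~\ref{lem:fast} with $h=\log^*C-6$ and $N=\lfloor(\log^*k-h-4)/2\rfloor\ge1$. The moduli are at most $\tw(h+2N+3)<k$, their reciprocal sum is at most $3t_0+1\le C$, and $\dens(R)\le1/\tw(h+N)$, where
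\[
 h+N\ge\frac{\log^*k+\log^*C-11}2.
\]
If instead $C=O_M(1)$, then we may assume that $k$ is large. Take $\delta=1/\tw\big(\lfloor\frac12\log^*k\rfloor-B\big)$, where $B$ is a large integer depending only on~$M$. Then $S_M(\delta,k)<2\le C$ by Theorem~\ref{thm:near1}, and so $\delta_M(C,k)\le\delta$.
\end{proof}

We finish by showing that the bound in Theorem~\ref{thm:main} is sharp up to the value of~$K$.

\begin{theorem}\label{thm:sharp}
Let $C$ be sufficiently large in terms of $M$ and $\mu$. For every integer $r\ge1$ there is a system with moduli at least $M$ such that
\[
 \sum_{d\in D}\frac{\log_r\mu(d)}d\le C\qquad\text{and}\qquad\dens(R)\le\frac1{\tw(\log^*C+r-11)}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fast} with $h=\log^*C-6$ and $N=\max\{1,r-5\}$; this gives the bound on the density. All of the moduli are at least $t_0$, which is large, so they satisfy $\mu(d)\le d$. Hence $\log_r\mu(d)\le\log_rt_{2j+5}$ for $d\in D_j$. This is at most $t_4$ when $j=0$, and at most $t_{j-1}$ when $1\le j\le r-6$. By~\eqref{eq:fast}, the weighted sum is at most $3t_0t_4+1\le t_5<C$.
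\end{proof}

\begin{thebibliography}{9}

\bibitem{BBMST} P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba, On the Erd\H{o}s covering problem: the density of the uncovered set, \emph{Invent. Math.} \textbf{228} (2022), 377--414.

\bibitem{Chen} J.~Chen, Weighted density bounds for covering systems over Dedekind domains, arXiv:2610.35139.

\bibitem{E50} P.~Erd\H{o}s, On integers of the form $2^k+p$ and some related problems, \emph{Summa Brasil. Math.} \textbf{2} (1950), 113--123.

\bibitem{EG} P.~Erd\H{o}s and R.~L.~Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monographies de L'Enseignement Math\'ematique \textbf{28}, Geneva, 1980.

\bibitem{FFKPY} M.~Filaseta, K.~Ford, S.~Konyagin, C.~Pomerance and G.~Yu, Sieving by large integers and covering systems of congruences, \emph{J. Amer. Math. Soc.} \textbf{20} (2007), 495--517.

\bibitem{FK} M.~Filaseta and A.~Kalogirou, Covering systems with the sum of the reciprocals of the moduli close to~$1$, arXiv:2407.15280.

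\bibitem{HR} H.~Halberstam and K.~F.~Roth, \emph{Sequences, Vol.~I}, Clarendon Press, Oxford, 1966.

\bibitem{H} B.~Hough, Solution of the minimum modulus problem for covering systems, \emph{Ann. of Math.} \textbf{181} (2015), 361--382.

\bibitem{L} E.~Lewis, Infinite covering systems of congruences which don't exist, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 355--360.

\end{thebibliography}

\end{document}
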